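\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{A bounded form of Oda's factorization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax
\footnote{\textbf{Key words:} toric variety, blow-up, strong factorization.
\textbf{A.M.S. classification:} 14M25, 14E05, 57Q15.}}

{\bf Abstract:} We show that the identity map between two smooth complete
fans of dimension $n$ is a composite of at most $2\cdot 37^n n!$ maps, each
of which is a combinatorial isomorphism between iterated smooth blow-ups.
Oda's strong factorization conjecture asserts that one such map is enough.

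\section*{Introduction}

All fans considered here are finite and smooth, and our toric varieties are
smooth equivariant compactifications of $\TT=(\CC^*)^n$. Let $X$ and $Y$ be
two of them. By De Concini and Procesi \cite{DCP85}, finitely many blow-ups
along invariant centres turn $X$ into a projective variety dominating $Y$.
Bonavero \cite{Bon00} studied the varieties which become projective after
blowing up one curve. In general the number of blow-ups cannot be bounded:
Bakhtary \cite{Bak26} showed this for the threefolds $X_{a,b}$ of Picard
number five which appear in \cite{Bon00}. What one can hope to bound, on the
way from $X$ to $Y$, is the number of times one switches between blowing up
and blowing down.

Oda's conjecture \cite{Oda78} says that one switch suffices, that is, $X$
and $Y$ have a common iterated blow-up. Tschinkel and Zhang \cite{TZ26} have
just proved it in dimension three, and it is open from dimension four on.
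Two weaker forms are known in all dimensions: the local form along a
valuation, due to Karu \cite{Kar05}, and the weighted form, due to
Adiprasito and Pak \cite{AP26}. The weak factorization theorem of Morelli
and W{\l}odarczyk \cite{Mor96}, \cite{Wlo97} gives a finite number of
switches, but no bound independent of $X$ and $Y$.

A combinatorial isomorphism between two smooth fans extends to a piecewise
linear homeomorphism which respects the lattice points. Let us say that a map
between two fans is {\em strong} if it comes from a combinatorial isomorphism
between iterated blow-ups of these fans. Oda's conjecture then says that the
identity map from the fan of $X$ to the fan of $Y$ is strong.
{\em We prove that, in every dimension $n$, this identity map is a composite
of at most $2\cdot 37^n n!$ strong maps between smooth complete fans.}

The quotient stack $[X/\TT]$ depends only on the combinatorics of the fan.
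Our result therefore factors the toric birational map
$[X/\TT]\dashrightarrow [Y/\TT]$, viewed as a correspondence between
invariant valuations, into a bounded number of strong factorizations. We do
not prove Oda's conjecture itself. Nor do we bound the number of switches for
the birational map of varieties $X\dashrightarrow Y$, since the individual
strong maps need not be linear.

\medskip

\noindent{\bf Notation.} {\em We write $\sigma$ for the cone
$\RR_{\geq 0}^n$ and for the fan of its faces. If a cone $\tau$ is a union of
cones of a fan $\Delta$, then $\Delta|\tau$ is the subfan with support
$\tau$.}

\medskip

The paper is organized as follows. The first part fixes the vocabulary and
states the results we rely on. In the second, we deduce from the theorem of
Adiprasito and Pak that one strong map can move any number of disjoint balls
to prescribed positions. In the third, we show that the cost of modifying a
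fan inside a ball hardly depends on the rest of the fan, and we give a
criterion for moving a modification cheaply from one ball to another. The
fourth part proves the theorem. The idea is to place all the stages of a weak
factorization side by side, to advance each by one step simultaneously, and
then to shift them back. The displacement and shift arguments are adapted
from the study of groups of homeomorphisms, in particular from Mather
\cite{Mat71} and from Burago, Ivanov and Polterovich \cite{BIP08}.

\section{Preliminaries on fans}

\subsection{First definitions and notation}

We refer to \cite{CLS11} for toric geometry. Fans need not be complete. The
{\em generators} of a fan are the primitive vectors of its rays, and we also
regard the fan as an abstract simplicial complex on its generators. The
{\em blow-up} with centre a cone $\gamma$ is the star subdivision at the sum
$b(\gamma)$ of the generators of $\gamma$. A {\em subdivision} of $\Delta$ is
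a smooth fan which refines $\Delta$ and has the same support.

A subfan $Q\subset\Delta$ is {\em full} if it contains every cone of $\Delta$
whose generators all lie in $Q$. Each cone of $\Delta$ is then uniquely a sum
$\alpha+\beta$, where $\beta\in Q$ and $\alpha$ has no generator in $Q$. A
subdivision $Q'$ of $Q$ extends to the subdivision
$$\Delta[Q']=\{\alpha+\beta' \mid \alpha+\beta\in\Delta,\ \beta'\in Q',\
\beta'\subset\beta\}$$
of $\Delta$. The faces of a single cone always form a full subfan.

The {\em barycentric subdivision relative to} a subfan $P$ is obtained by
blowing up the cones not in $P$, in order of decreasing dimension. Its cones
are the
\begin{equation}\label{bary}
\beta+\langle b(\gamma_1),\ldots,b(\gamma_k)\rangle,\qquad
\beta\in P,\quad \gamma_i\notin P,\quad
\beta\subset\gamma_1\subsetneq\cdots\subsetneq\gamma_k .
\end{equation}
In particular $P$ is full in it.

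Let $M$ be a subdivision of $\sigma$. As a complex it is a ball of dimension
$n-1$, oriented by $\RR^n$, with boundary $\partial M$. Its {\em border}
consists of the cones having a generator in $\partial M$, together with their
faces. Its {\em core} is the full subfan of cones having no generator in
$\partial M$. The core of any combinatorial ball is defined in the same way.
Two subdivisions with the same border have cores with the same support.

We call $M$ a {\em cell} if it contains all proper faces of $\sigma$. To
{\em insert} a cell $M$ in a maximal cone $\theta$ of a fan in $\ZZ^n$ is to
replace $\theta$ by $A(M)$, where $A\in\SL_n(\ZZ)$ and $A(\sigma)=\theta$.
Repeated barycentric subdivisions relative to $\partial\sigma$ give cells
with any desired number of maximal cones which share no generator with each
other or with the border.

\subsection{Known results}

We use the following five statements.

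\begin{enumerate}
\item[(a)] Given a fan and finitely many rational hyperplanes, there is an
iterated blow-up none of whose cones crosses these hyperplanes
(\cite{DCP85}, \cite[\S4]{DCG18}). In particular, some iterated blow-up
refines any given fan with the same support.

\item[(b)] Two fans with the same support have a common subdivision
containing their common cones \cite[Theorem 11.1.9]{CLS11}. In dimension two,
every subdivision is an iterated blow-up \cite[\S10.4]{CLS11}.

\item[(c)] Two fans with the same support are joined by a sequence of
blow-ups and inverses of blow-ups, through fans containing their common
cones. This is toric weak factorization, with centres disjoint from the open
set where the map is an isomorphism (\cite{Mor96}, \cite{Wlo97},
\cite{AMR99}, \cite{AKMW02}).

\item[(d)] A piecewise linear (PL) homeomorphism between finite simplicial
complexes becomes a simplicial isomorphism after finitely many stellar
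subdivisions of source and target, at suitable points. Indeed, stellar
subdivisions of the source make the map linear on each simplex, with image
inside a simplex \cite[Lemma 4]{Zee63}. By \cite[Theorem 1.1]{AP26}, two
triangulations of one polyhedron have a common stellar subdivision.

\item[(e)] Let $m\geq 2$. Two orientation-preserving PL embeddings of a
finite disjoint union of $m$-balls in the interior of an $m$-ball differ by a
PL homeomorphism which is the identity near the boundary. This is the disc
theorem \cite[Chapter 3]{RS72}.
\end{enumerate}

\subsection{Strong maps and simple subdivisions}

We identify a combinatorial isomorphism of fans with the homeomorphism of
their supports which is linear on each cone and sends generators to
generators. A homeomorphism $g$ between the supports of $\Delta$ and
$\Delta'$ is a {\em strong map} $\Delta\to\Delta'$ if it is a combinatorial
isomorphism from an iterated blow-up of $\Delta$ to an iterated blow-up of
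$\Delta'$. It is strong {\em relative to} a common subfan $P$ if moreover
both blow-ups contain $P$ and $g$ is the identity on $P$.

Let $\Sigma$ be a fan. A {\em chain of length $r$ over $\Sigma$, relative to
$P$}, is a sequence
$$\Delta_0\xrightarrow{g_1}\Delta_1\xrightarrow{g_2}\cdots
\xrightarrow{g_r}\Delta_r$$
of subdivisions of $\Sigma$ containing $P$, and of strong maps relative to
$P$ which send each cone of $\Sigma$ onto itself. Chains can be reversed, and
lengthened by identity maps. A subdivision $\Delta'$ of $\Delta$ is
{\em $r$-simple} if there is a chain of length $r$ from $\Delta$ to
$\Delta'$, over $\Delta$ and relative to $\Delta\cap\Delta'$, {\em whose
composite is the identity}.

\begin{lemm}\label{simple}
\begin{enumerate}
\item[(i)] An iterated blow-up is $1$-simple.
\item[(ii)] An $r'$-simple subdivision of an $r$-simple subdivision is
$(r+r')$-simple.
\item[(iii)] If $\Delta'$ is an $r$-simple subdivision of $\Delta$ and
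$\tau\in\Delta$, then $\Delta'|\tau$ is an $r$-simple subdivision of $\tau$.
\item[(iv)] If $Q$ is full in $\Delta$ and $Q'$ is an $r$-simple subdivision
of $Q$, then $\Delta[Q']$ is an $r$-simple subdivision of $\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Assertion (i) is clear. For (ii) we concatenate the chains, and for (iii) we
restrict them. For (iv), note that blowing up a cone of a subdivision $Q_i$
of $Q$ amounts to blowing up the same cone of $\Delta[Q_i]$. A strong map
$g:Q_{i-1}\to Q_i$ preserving the cones of $Q$ therefore extends to a strong
map $\Delta[Q_{i-1}]\to\Delta[Q_i]$, given on $\alpha+\beta$ by
$x+y\mapsto x+g(y)$.
\end{proof}

Let $M$ and $M'$ be subdivisions of $\sigma$ with the same boundary. The
{\em length} of a map $g:M\to M'$ is the least length of a chain from $M$ to
$M'$, over $\sigma$ and relative to $\partial M$, with composite $g$. We
write $d(M,M')$ for the length of the identity. The function $d$ is symmetric
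and satisfies the triangle inequality.

\medskip

\noindent{\bf Remark.} A chain relative to the boundary extends by the
identity to any ambient fan of the same dimension. Chains taking place in
cones with disjoint interiors can be run simultaneously. The resulting length
is the maximum of the individual lengths, however many there are.

\medskip

\noindent{\bf Convention.} In Parts 2 and 3 we assume $n\geq 3$.

\section{A homogeneity statement}

The strong maps which we use to move pieces of fans all come from the
following proposition.

\begin{prop}\label{homog}
Let $M$ and $M'$ be subdivisions of $\sigma$ with the same border. Let
$U_1,\ldots,U_k$ be combinatorial $(n-1)$-balls, with simplicial embeddings
$e_i:U_i\to M$ and $e'_i:U_i\to M'$. Assume that the $e_i(U_i)$ have disjoint
interiors, that the $e'_i(U_i)$ have disjoint interiors, and that each
$e'_ie_i^{-1}$ preserves the orientation.

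Then there is a strong map $s:M\to M'$ relative to $\partial M$ with
$se_i=e'_i$ on the core of $U_i$ for all $i$. The two iterated blow-ups
defining $s$ can be chosen to contain the images of these cores.
\end{prop}

\begin{proof}
We first work with geometric realizations of the abstract complexes. Choose
in the interior of $U_i$ a PL ball $V_i$ whose interior contains the core.
The common border contains a collar of the boundary, and the closure of the
complement of this collar is a ball, both in $M$ and in $M'$. By coning,
there is a PL homeomorphism $M\to M'$ equal to the identity near the
boundary. By (e), we can correct it to a homeomorphism $f$, still the
identity near the boundary, with $fe_i=e'_i$ on $V_i$.

Let $G\subset M$ be the union of $\partial M$ and of the images of the cores.
We call these disjoint subcomplexes the {\em pieces} of $G$, and we define
$G'\subset M'$ likewise. Near each piece, $f$ agrees with a simplicial map,
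namely the identity or $e'_ie_i^{-1}$. This map carries the simplices meeting
the piece bijectively onto the simplices meeting the corresponding piece of
$G'$.

Subdivide $M$ and $M'$ barycentrically relative to $G$ and $G'$. The
preceding property persists, because a new simplex meeting a piece is spanned
by a simplex of that piece and by barycentres of simplices meeting it.
Moreover $G$ and $G'$ are now full, so no simplex meets two pieces. Next,
star the simplices which meet $G$ without lying in it, in order of decreasing
dimension and at points very close to $G$. Do the same in $M'$ at the
corresponding points. After this, $f$ maps the simplices meeting $G$ linearly
onto the simplices meeting $G'$. Hence it maps the subcomplex $K$ of
simplices disjoint from $G$ onto the subcomplex $K'$ of simplices disjoint
from $G'$.

Apply (d) to $f:K\to K'$, and perform the resulting stellar subdivisions in
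the whole complexes. Every simplex so obtained is the join of a simplex of
$G$ and a simplex of the subdivided $K$, either of which may be empty. Thus
$f$ has become a simplicial isomorphism, and no simplex of $G$ or $G'$ has
been subdivided.

Finally, a stellar subdivision has the same combinatorial effect as the
blow-up of the corresponding cone. Performing the two sequences as blow-ups
of the fans $M$ and $M'$ gives a combinatorial isomorphism $s$ with the
required properties.
\end{proof}

\section{Three constructions}

A {\em modification} is an ordered pair $\mu=(T,B)$ of subdivisions of
$\sigma$ with the same border. We put $\mu^{-1}=(B,T)$. We use the same words
for subdivisions of any smooth $n$-dimensional cone of $\ZZ^n$, which we
identify with $\sigma$ by an element of $\SL_n(\ZZ)$.

Let $\underline\mu=(\mu_1,\ldots,\mu_k)$ be a family of modifications
$\mu_i=(T_i,B_i)$, and let $M$ be a subdivision of $\sigma$. An
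{\em occurrence} of $\underline\mu$ in $M$ is a family of matrices
$A_i\in\SL_n(\ZZ)$ such that the $A_i(T_i)$ are subfans of $M$ with disjoint
interiors. Replacing each $A_i(T_i)$ by $A_i(B_i)$ gives a subdivision
$M^{\underline\mu}$ of $\sigma$.

Every family occurs in some cell. Indeed, take a cell with $k$ maximal cones
in its core, no two sharing a generator, and subdivide them one after the
other by the construction $\Delta[Q']$. We define the {\em cost}
$$c(\underline\mu)=\inf d(M,M^{\underline\mu}),$$
the infimum being taken over all cells $M$ and all occurrences. Inserting
optimal cells in distinct maximal cones of one cell, we see that
\begin{equation}\label{parallel}
c(\underline\mu_1,\ldots,\underline\mu_p)\leq\max_j c(\underline\mu_j)
\end{equation}
for any finite number of families.

\subsection{Construction 1: ``change of ambient fan''.}

\begin{lemm}\label{twice}
Let $M$ and $M_1$ be subdivisions of $\sigma$ with the same border, each with
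an occurrence of $\underline\mu$. There is a homeomorphism $s$ of $\sigma$
which is a strong map $M\to M_1$ and also a strong map
$M^{\underline\mu}\to M_1^{\underline\mu}$, both relative to the boundary.
\end{lemm}

\begin{proof}
Let $(A_i)$ and $(A'_i)$ be the two occurrences, and apply
Proposition~\ref{homog} with $U_i=T_i$. No centre lies in a copy of the core
of $T_i$, so the blow-ups only subdivide cones outside these cores. These
cones are the same in $M$ and $M^{\underline\mu}$, and likewise in $M_1$ and
$M_1^{\underline\mu}$. The same blow-ups can thus be performed on
$M^{\underline\mu}$ and $M_1^{\underline\mu}$. The only change in the
resulting fans is that the cores of the $B_i$ replace those of the $T_i$. On
the support of the $i$-th core, $s$ is the linear map $A'_iA_i^{-1}$, so it
also matches the two copies of the core of $B_i$.
\end{proof}

\begin{prop}\label{ambient}
For every subdivision $M$ of $\sigma$ and every occurrence of
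$\underline\mu$ in $M$,
$$d(M,M^{\underline\mu})\leq c(\underline\mu)+2 .$$
\end{prop}

\begin{proof}
If no $T_i$ has an $n$-dimensional cone in its core, then $T_i=B_i$ for all
$i$ and there is nothing to prove. Otherwise the core of $M$ contains an
$n$-dimensional cone. Insert in it a cell realizing the cost. The resulting
fan $M_1$ has the same border as $M$, and it carries an occurrence with
$d(M_1,M_1^{\underline\mu})\leq c(\underline\mu)$. With $s$ as in
Lemma~\ref{twice}, the composite
$$M\xrightarrow{\ s\ }M_1\xrightarrow{\ \id\ }M_1^{\underline\mu}
\xrightarrow{\ s^{-1}\ }M^{\underline\mu}$$
is the identity.
\end{proof}

\subsection{Construction 2: ``displacement''.}

The family $(\mu,\mu^{-1})$ removes a copy of $B$ from one place and creates
one at another. This is cheap as soon as $\mu$ is the restriction of a short
map, whatever that map does elsewhere.

\begin{prop}\label{displace}
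Let $\mu=(T,B)$ be a modification. Suppose given cells $E$ and $E'$, matrices
$A,A'\in\SL_n(\ZZ)$ with $A(T)\subset E$ and $A'(B)\subset E'$, and a map
$h:E\to E'$ of length at most $r$ which equals $A'A^{-1}$ on $A(\sigma)$.
Then $c(\mu,\mu^{-1})\leq 2r+4$.
\end{prop}

\begin{proof}
We may assume $T\neq B$. In an $n$-dimensional cone of the core of $T$,
insert a cell in which $(\mu,\mu)$ occurs, and call the result $T_0$. It has
the same border as $T$ and contains two copies of $T$. For $i=1,2$, let $T_i$
be $T_0$ with the $i$-th copy replaced by $B$. Apply Lemma~\ref{twice} to the
occurrence of $\mu$ in $T$ given by the identity matrix, and to its $i$-th
occurrence in $T_0$. We obtain a homeomorphism $s_i$ which is strong,
relative to the boundary, both as a map $T\to T_0$ and as a map $B\to T_i$.

The map $\varphi=s_2^{-1}s_1:T\to T$ has length at most $2$. So has
$A\varphi A^{-1}:E\to E$, extended by the identity. Its conjugate by $h$ is
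$A'\varphi A'^{-1}$ on $A'(\sigma)$ and the identity elsewhere. As a map
$E'\to E'$, this conjugate has length at most $2r+2$.

Let $E'_i$ be the cell obtained from $E'$ by replacing $A'(B)$ with
$A'(T_i)$. Transporting our maps by $A'$ and extending them by the identity,
we get
$$E'_1\xrightarrow{\ s_1^{-1}\ }E'\xrightarrow{\ \varphi\ }E'
\xrightarrow{\ s_2\ }E'_2 .$$
The composite is the identity, so $d(E'_1,E'_2)\leq 2r+4$. Since $E'_2$ is
obtained from $E'_1$ by an occurrence of $(\mu,\mu^{-1})$, the result
follows.
\end{proof}

\subsection{Construction 3: ``inclusion of a cone''.}

The next proposition supplies the short maps needed in
Proposition~\ref{displace}.

\begin{prop}\label{inclusion}
Let $\tau\subset\sigma$ be a smooth cone of dimension $n$. There are a cell
$\Omega$, matrices $A,A'\in\SL_n(\ZZ)$ such that $A(\tau)$ and $A'(\sigma)$
are cones of the core of $\Omega$, and a map $h:\Omega\to\Omega$ of length at
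most $n(n-1)$ which equals $A'A^{-1}$ on $A(\tau)$.
\end{prop}

\begin{proof}
Let $u_1,\ldots,u_n$ be the generators of $\sigma$ and let $z=b(\sigma)$.
Blow up successively
$$\sigma,\quad \langle z,u_1,\ldots,u_{n-1}\rangle,\quad
\langle z,u_1,\ldots,u_{n-2}\rangle,\quad\ldots,\quad\langle z,u_1\rangle .$$
We get a cell $O$. As a complex, $O$ is the join of $n$ zero-dimensional
spheres with the facet $\{u_1,\ldots,u_n\}$ removed, that is, the fan of
$(\PP^1)^n$ minus one maximal cone. Take a cell having a maximal cone with no
generator in the border, and insert $O$ in that cone. This defines $\Omega$,
and we regard $O$ as a subfan of it.

By Gaussian elimination over $\ZZ$, we can pass from the generators of $\tau$
to those of $\sigma$, up to signs, in $r\leq n(n-1)$ steps, each of which
transforms two basis vectors by an element of $\GL_2(\ZZ)$. Half of these
steps make the matrix triangular, and the others make it diagonal. Let
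$K_0,\ldots,K_r$ be the fans of orthants of the successive bases, so that
$\tau\in K_0$ and $\sigma\in K_r$. The fans $K_{i-1}$ and $K_i$ are products
of two-dimensional fans with one and the same fan. By (b) they have a common
iterated blow-up $L_i$.

Choose a rational simplicial cone $\sigma^+$ whose interior contains
$\sigma\setminus\{0\}$, and a linear form $\lambda$ positive on
$\sigma^+\setminus\{0\}$. By (a) we may assume that $\sigma$ and $\sigma^+$
are unions of cones of $L_i$. Then $U_i=L_i|\sigma^+$ is a ball whose core
contains $L_i|\sigma$. Each $K_i$ has a maximal cone $\omega_i$ on which
$\lambda\leq 0$. Choose a combinatorial isomorphism
$$j_i:K_i\setminus\{\omega_i\}\longrightarrow O .$$
Exchanging two factors $\PP^1$ if necessary, we may assume that $j_i$
preserves the orientation.

Restrict the blow-ups leading from $K_{i-1}$ to $L_i$ to the subfan
$K_{i-1}\setminus\{\omega_{i-1}\}$, and transport them by $j_{i-1}$. We
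obtain an iterated blow-up of $\Omega$ which has the same border as $\Omega$
and contains $j_{i-1}(U_i)$. In the same way, $K_i$ gives one containing
$j_i(U_i)$. Proposition~\ref{homog} provides a strong map $h_i$ between these
two fans, relative to the boundary, with $h_ij_{i-1}=j_i$ on $\sigma$. It is
also a strong map $\Omega\to\Omega$.

Put $h=h_r\cdots h_1$, so that $hj_0=j_r$ on $\sigma$. It remains to take for
$A$ the linear map $j_0|\tau$, and for $A'$ the linear map $j_r|\sigma$.
\end{proof}

\section{Bounded factorization}

In this part we put $C_n=37^n\,n!$, and we prove the following result.

\bigskip

\noindent{\bf Theorem A.} {\em Let $\Delta'$ be a subdivision of a fan
$\Delta$ which contains all cones of $\Delta$ of dimension greater than $n$.
Then $\Delta'$ is $C_n$-simple.}

\bigskip

Applying it twice to a common subdivision of two complete fans, we obtain the
statement announced in the introduction.

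\medskip

\noindent{\bf Corollary B.} {\em Let $X$ and $Y$ be toric varieties of
dimension $n$, with fans in $\ZZ^n$. There are toric varieties
$X=X_0,X_1,\ldots,X_r=Y$ with $r\leq 2C_n$, and for each $i$
\begin{enumerate}
\item[$\bullet$] two sequences of blow-ups along invariant centres
$X_i^-\to X_{i-1}$ and $X_i^+\to X_i$,
\item[$\bullet$] a combinatorial isomorphism $g_i$ between the fans of
$X_i^-$ and $X_i^+$, hence an isomorphism $[X_i^-/\TT]\simeq[X_i^+/\TT]$,
\end{enumerate}
such that $g_r\circ\cdots\circ g_1$ is the identity of $\RR^n$. Each $X_i$
dominates $X$ or $Y$.}

\medskip

\noindent{\bf Comments.}
\begin{enumerate}
\item[(i)] Corollary B with $r=1$ is exactly Oda's conjecture for complete
fans.
\item[(ii)] The condition on the composite is the whole point. Without it,
the existence of one strong map from the fan of $X$ to the fan of $Y$ is
immediate from \cite{AP26}, but there is no control on which map it is.
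\item[(iii)] The bound involves neither the Picard numbers nor the sizes of
the generators. We have not tried to optimize it.
\end{enumerate}

\medskip

\noindent{\bf Corollary C.} {\em Let $\Delta$ and $\Delta'$ be complete fans
in $\ZZ^n$. Let $g$ be a homeomorphism of $\RR^n$ which is given by an
element of $\GL_n(\ZZ)$ on each maximal cone of some complete fan. Then
$g:\Delta\to\Delta'$ is a composite of at most $2C_n$ strong maps.}

\begin{proof}
Choose a subdivision $\Delta_1$ of $\Delta$ such that $g$ maps each cone of
$\Delta_1$ linearly into a cone of $\Delta'$. Then $g(\Delta_1)$ is a
subdivision of $\Delta'$. Apply Theorem A to both subdivisions, and note that
a strong map followed by a combinatorial isomorphism is strong.
\end{proof}

{\bf We now prove Theorem A, by induction on $n$.} For $n\leq 2$ the
subdivision is an iterated blow-up, by (b). Let $n\geq 3$, assume the theorem
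for $n-1$, and put
$$a=2n\,(C_{n-1}+2).$$

\subsection{Some reductions}

The induction hypothesis allows us to make two fans agree near the cones of
dimension $n-1$. The last step of the next proof is the familiar way of
matching cones across a wall; compare \cite[\S5]{TZ26}.

\begin{lemm}\label{germs}
Let $M$ and $M'$ be subdivisions of $\sigma$ with the same boundary $Z$.
Suppose that the generators of $Z$ are split into $q$ classes, and that no
cone of $Z$ contains two generators of the same class. Then $M$ and $M'$ have
$q(C_{n-1}+2)$-simple subdivisions which contain $Z$ and have the same
border.
\end{lemm}

\begin{proof}
Begin with the barycentric subdivisions relative to $Z$. Then $Z$ is full in
both fans, and it stays full under all subdivisions containing it. So from
now on no cone contains two generators of the same class.

We treat the classes in turn. Let $I$ be the current class. Let $P$ be the
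common subfan formed by $Z$ and by the stars of the generators already
treated. Here the star of $v$ consists of the cones containing $v$ and their
faces. We make the stars of all $v\in I$ common, without subdividing $P$.

\smallskip

{\em Step 1.} Subdivide both fans barycentrically relative to $P$. Let $S_v$
and $S'_v$ be the links of $v\in I$ in the resulting fans. Since $P$ is full,
$S_v\cap P$ and $S'_v\cap P$ both equal the link of $v$ in $P$.

For distinct $v,w\in I$ we have $S_v\cap S_w\subset P$. Otherwise some
$b(\gamma)$ with $\gamma\notin P$ would be adjacent to both $v$ and $w$, and
\eqref{bary} would force $v,w\in\gamma$. Likewise $S'_v\cap S'_w\subset P$.

\smallskip

{\em Step 2.} The links $S_v$ and $S'_v$ project isomorphically onto two
smooth fans in $\ZZ^n/\ZZ v$, both supported on the image of $\sigma$. By
(b), choose a common subdivision $R_v$ of these fans containing their common
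cones. Lift it to subdivisions of $S_v$ and $S'_v$. No cone of $P$ is
subdivided.

In the first fan, let $P_1$ be the union of $P$ and of the stars of the
$v\in I$. Subdivide barycentrically relative to $P_1$. The cones of $P_1$
with no generator in $I$ now form a full subfan $Q$, which is the union of
the $S_v$ and of a subfan of $P$. By Step 1, the lifts of the $R_v$ fit
together into a subdivision $Q'$ of $Q$. Only cones of dimension at most
$n-1$ are subdivided, so $Q'$ is $C_{n-1}$-simple. We extend it to the whole
fan by Lemma~\ref{simple}(iv), which leaves $P$ intact. We proceed in the
same way with the second fan. Both links of $v$ now project onto $R_v$.

\smallskip

{\em Step 3.} A generator of $R_v$ lifts to generators $x$ and $x'=x+kv$ of
the two links, with $k\in\ZZ$. If $k\neq 0$, neither $\langle v,x\rangle$ nor
$\langle v,x'\rangle$ belongs to $P$. Blowing up $\langle v,x\rangle$
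replaces $x$ by $x+v$ in the link of $v$, and does not affect the stars of
the other elements of $I$. After $|k|$ such blow-ups, in the first fan if
$k>0$ and in the second if $k<0$, the two lifts agree. Doing this for all
generators of all the $R_v$ makes the stars of the $v\in I$ common.

\smallskip

For each class we have used an iterated blow-up, a $C_{n-1}$-simple
subdivision and another iterated blow-up. The initial barycentric subdivision
is absorbed in the first of these. The bound follows from
Lemma~\ref{simple}.
\end{proof}

\begin{lemm}\label{prepare}
Let $\Delta$ and $\Delta'$ be as in Theorem A, and let $P=\Delta\cap\Delta'$.
There are $a$-simple subdivisions $\Delta_*$ of $\Delta$ and $\Delta'_*$ of
$\Delta'$, both containing $P$, such that:
\begin{enumerate}
\item[(i)] they agree on every cone of $\Delta$ of dimension less than $n$;
\item[(ii)] $(\Delta_*|\tau,\Delta'_*|\tau)$ is a modification for every
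$n$-dimensional cone $\tau$ of $\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Delta'_1$ be the barycentric subdivision of $\Delta'$ relative to $P$.
The $n$-dimensional cones of $\Delta$ outside $P$ are maximal; blow them up.
The remaining cones of $\Delta$ form a full subfan $Q$ of the result. The fan
$\Delta'_1$ induces a subdivision of $Q$ in which only cones of dimension at
most $n-1$ are subdivided. Extending it, we obtain a $(1+C_{n-1})$-simple
subdivision $\Delta_1$ of $\Delta$ which agrees with $\Delta'_1$ on $Q$.

Let $\tau\notin P$ be an $n$-dimensional cone of $\Delta$. The generators of
$\Delta'_1$ on $\partial\tau$ are the $n$ generators of $\tau$, and vectors
$b(\gamma)$ with $\gamma\in\Delta'\setminus P$ and
$1\leq\dim\gamma\leq n-1$. Put each generator of $\tau$ in a class of its
own, and sort the $b(\gamma)$ by $\dim\gamma$. By \eqref{bary},
Lemma~\ref{germs} applies to $\Delta_1|\tau$ and $\Delta'_1|\tau$ with
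$q=2n-1$. It does not touch $\partial\tau$, so we can apply it in all these
cones simultaneously. Finally,
$1+C_{n-1}+(2n-1)(C_{n-1}+2)\leq a$.
\end{proof}

\subsection{Exchanging two subdivisions}

Put
$$t=8a+2n(n-1)+10 .$$

\begin{prop}\label{exchange}
Let $\mu=(T,B)$ be a modification such that $T$ is an $a$-simple subdivision
of $\sigma$. Then $c(\mu,\mu^{-1})\leq t$.
\end{prop}

\begin{proof}
By (a), an iterated blow-up of the core of $T$ refines the core of $B$.
Perform the same blow-ups on $T$. Since $T$ and $B$ have the same border, the
resulting fan $T^+$ is a subdivision of $B$, and it contains $\partial B$.

Apply Lemma~\ref{prepare} to $B$ and its subdivision $T^+$. We get $a$-simple
subdivisions $B_*$ of $B$ and $T_*$ of $T^+$, both containing $\partial B$.
They differ by the modifications
$$\nu_\tau=(B_*|\tau,\,T_*|\tau),$$
where $\tau$ runs through the maximal cones of $B$. By Lemma~\ref{simple},
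$B_*|\tau$ is an $a$-simple subdivision of $\tau$, and $T_*$ is a
$(2a+1)$-simple subdivision of $\sigma$.

Fix $\tau$, and take $\Omega$, $A$, $A'$, $h$ as in
Proposition~\ref{inclusion}. Consider the cells
$$E=\Omega[A(B_*|\tau)],\qquad E'=\Omega[A'(T_*)] .$$
By Lemma~\ref{simple}(iv), $d(E,\Omega)\leq a$ and $d(\Omega,E')\leq 2a+1$.
As a map $E\to E'$, $h$ therefore has length at most
$$r=3a+1+n(n-1).$$
Moreover $E'$ contains $A'(T_*|\tau)$, and $h=A'A^{-1}$ on $A(\tau)$.
Proposition~\ref{displace} gives
\begin{equation}\label{local}
c(\nu_\tau,\nu_\tau^{-1})\leq 2r+4 .
\end{equation}

Now take a cell containing disjoint copies of $T$ and $B$, and change these
two copies as follows:
$$(T,B)\longrightarrow(T_*,B_*)\longrightarrow(B_*,T_*)
\longrightarrow(B,T).$$
The first and last steps each cover a distance at most $a+1$. The middle step
is an occurrence of the family of all the $\nu_\tau$ and $\nu_\tau^{-1}$. By
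\eqref{local}, \eqref{parallel} and Proposition~\ref{ambient}, it covers a
distance at most $2r+6$. The total is $2a+2r+8=t$.
\end{proof}

\subsection{Performing a weak factorization in parallel}

\begin{prop}\label{cost}
Under the hypotheses of Proposition~\ref{exchange}, $c(\mu)\leq 2t+5$.
\end{prop}

\begin{proof}
By (c), there are subdivisions $T=B_0,B_1,\ldots,B_k=B$ of $\sigma$, all
containing the border of $T$, such that consecutive ones differ by one
blow-up. This border covers a neighbourhood of
$\partial\sigma\setminus\{0\}$ in $\sigma$, so it is the border of every
$B_i$. Thus each $\mu_i=(T,B_i)$ is a modification, and
$c(\mu_i,\mu_i^{-1})\leq t$ by Proposition~\ref{exchange}.

Take a cell containing $2k$ disjoint copies of $\sigma$, subdivided as in the
first row below. Change them successively according to the other rows:
$$\begin{array}{cccc|cccc}
B_0&B_1&\cdots&B_{k-1}&T&T&\cdots&T\\
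B_1&B_2&\cdots&B_k&T&T&\cdots&T\\
T&T&\cdots&T&B_1&B_2&\cdots&B_k\\
B_k&B_1&\cdots&B_{k-1}&T&T&\cdots&T
\end{array}$$
The first two cells have a common iterated blow-up, obtained by taking the
finer fan in each column. So they are at distance at most $1$. Each of the
next two steps is an occurrence of the family
$(\mu_1,\mu_1^{-1},\ldots,\mu_k,\mu_k^{-1})$. By \eqref{parallel} and
Proposition~\ref{ambient}, each covers a distance at most $t+2$. The last row
differs from the first only in the first column, where $T$ has been replaced
by $B$. Hence $c(\mu)\leq 1+2(t+2)$.
\end{proof}

\subsubsection*{End of the proof of Theorem A}
Take $\Delta_*$ and $\Delta'_*$ as in Lemma~\ref{prepare}. Let $\tau$ be an
$n$-dimensional cone of $\Delta$ outside $P=\Delta\cap\Delta'$. It is a
maximal cone, and $\Delta_*|\tau$ is an $a$-simple subdivision of $\tau$. By
Proposition~\ref{cost}, the modification $(\Delta_*|\tau,\Delta'_*|\tau)$ has
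cost at most $2t+5$. Proposition~\ref{ambient}, applied to $M=\Delta_*|\tau$
itself, gives
$$d(\Delta_*|\tau,\Delta'_*|\tau)\leq 2t+7 .$$
These chains are relative to the boundaries, so we can run them
simultaneously in all the cones $\tau$. We precede the resulting chain by the
chain from $\Delta$ to $\Delta_*$, and follow it by the reverse of the chain
from $\Delta'$ to $\Delta'_*$. This gives a chain from $\Delta$ to $\Delta'$,
over $\Delta$ and relative to $P$, whose composite is the identity. Its
length is at most
$$2a+2t+7=36\,n\,C_{n-1}+4n^2+68n+27\leq 37\,n\,C_{n-1}=C_n ,$$
which completes the induction.\hfill$\square$

\end{document}
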